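\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dGL}{\ensuremath{\mathsf{dGL}}}
\newcommand{\CdGL}{\ensuremath{\mathsf{CdGL}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ar}{\mathfrak{N}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\act}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\asg}{\mathbin{:=}}
\newcommand{\rnd}{\mathbin{:=}{*}}
\newcommand{\nop}{\mathsf{skip}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\supp}{\operatorname{supp}}

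\title{Refining Hybrid Games Is Harder than Winning Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohrer and Platzer added a refinement connective to the logic of hybrid games and gave a sound calculus for it.
We determine what this connective expresses and how far it can be axiomatized.
We construct two games, each with two turns, linear arithmetic, and neither loops nor differential equations, whose refinement no formula of differential game logic (\dGL) defines.
No sound calculus is complete for this refinement, even with an oracle for all of \dGL.
Both facts persist when postconditions are restricted to any class that contains the definable ones.
With arbitrary postconditions, such games define exactly the $\Pi^2_1$ relations, and one small refinement is equivalent to the failure of the continuum hypothesis.
We classify refinements by the choices left to the players and give relatively complete axioms for every class in the classification that admits them, including the class used for strategy inlining.
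Undefinability and independence carry over to the constructive logic \CdGL, whose hierarchy of ranks we prove strict.
\end{abstract}

\section{Introduction}

Hybrid games model a controller and an adversary who take turns driving a system with discrete and continuous dynamics.
Differential game logic (\dGL)~\cite{Platzer15} states that a player can force a given postcondition in such a game, and it has a relatively complete calculus.
Its constructive variant \CdGL~\cite{CHG} also asks for an effective strategy.
Large models are rarely verified in one piece, so one needs to compare games as well as win them.
For this purpose Bohrer and Platzer~\cite{RCHG} introduced a \emph{refinement} connective $\alpha\le\beta$, which says that every postcondition that can be forced in $\alpha$ can be forced in $\beta$.
They proved their refinement rules sound and used them to inline winning strategies into hybrid systems.
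They did not address completeness.

There is reason to expect that the rules can be completed.
For hybrid \emph{systems}, refinement~\cite{dRL} is inclusion of reachable sets, which dynamic logic can state by keeping a copy of the variables.
First-order game logic also absorbs the first-order $\mu$-calculus~\cite{AP22}, and three-player hybrid games reduce to two-player ones~\cite{ButteP}.
Can comparing two games likewise be reduced to winning a third?

This paper shows that it cannot, and locates the point at which the reduction fails.
\begin{enumerate}[i)]
\item One fixed refinement between two linear two-turn games is not definable in \dGL. No sound calculus proves all its true instances, even if every valid \dGL\ formula is an axiom. Whether such games can be won for a real-arithmetic postcondition is decidable, so the difficulty comes from refinement alone.
\item Pathological postconditions are not to blame. The result holds for every weakening of refinement that still transfers \dGL\ postconditions from one game to the other.
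\item Refinements define exactly the $\Pi^2_1$ relations of third-order arithmetic. Loops and differential equations add nothing to this, whereas each further nesting of refinements does. A two-line example is independent of ZFC.
\item The games in \dGL-definable refinements may nevertheless contain arbitrary loops and differential equations. We give three axioms that are relatively complete for a large syntactic class, and this class contains the refinements produced by inlining.
\end{enumerate}

\paragraph*{Contributions}
The main result is the incompleteness theorem (Theorem~\ref{thm:incomplete}).
Its proof compiles the truth of an arbitrary \dGL\ formula into a postcondition that separates two fixed linear games, and shows that this postcondition is itself definable.
Theorem~\ref{thm:express} gives the exact expressive power of refinement, and Theorem~\ref{thm:trichotomy} gives the classification.
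These theorems concern the classical semantics of winning regions, which arises from one model of the type theory underlying \CdGL.
Theorem~\ref{thm:cdgl} states what follows for \CdGL\ itself.
We make no claim about extensions of that type theory by continuity principles, which this model does not satisfy.

Section~\ref{sec:related} reviews related work.
Section~\ref{sec:syntax} gives the syntax and an example, and Section~\ref{sec:semantics} gives the semantics.
Section~\ref{sec:calculus} presents the axioms.
Section~\ref{sec:theory} states the results, and Section~\ref{sec:conclusion} concludes.
Full proofs are in Appendix~\ref{app:proofs}.

\section{Related Work}
\label{sec:related}

\paragraph*{Refinement of Systems and Games}
The closest work is~\cite{RCHG}, whose connective we study.
Differential refinement logic~\cite{dRL} treats hybrid systems.
It has a uniform substitution calculus and a decidable fragment~\cite{PP24}, and has recently been applied to refactoring~\cite{PP26} and extended to differential-algebraic programs~\cite{HQP26}.
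These logics have no second player.
Platzer~\cite{Platzer17} gives a sufficient condition for refinement of differential games.
Refinement of programs with both angelic and demonic choice is the subject of the refinement calculus~\cite{BvW}, which is developed in higher-order logic.
Our results show that higher-order quantification cannot be eliminated from it over the reals.

\paragraph*{Games in Logic}
Goranko~\cite{Goranko} and Venema~\cite{Venema} axiomatize the identities between loop-free games built from uninterpreted atoms.
Our games are interpreted over the reals, which changes the problem entirely.
A refinement has the form of a modal frame condition~\cite[Ch.~3]{BdRV}.
From this viewpoint our axiom R0 is the minimal-valuation argument for Sahlqvist formulas, and our hard pairs have the shape of the McKinsey axiom $\Box\Diamond p\to\Diamond\Box p$, which is not first-order.
Thomason~\cite{Thomason} showed that consequence between frame conditions is as hard as second-order logic.
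There the frame varies, while here it is fixed and given by linear arithmetic.

\paragraph*{Definability and Independence}
We use several classical ideas.
Enderton~\cite{Enderton} and Walkoe~\cite{Walkoe} showed that branching quantifiers capture existential second-order logic, and refinement turns out to behave like such a quantifier.
Our clause form is Skolem's relational normal form.
Certifying a least fixed point by a well-founded relation, and defining that relation by stage comparison, are due to Moschovakis~\cite{Moschovakis}; we carry out both inside \dGL.
Our example rests on Sierpi\'nski's decomposition of the plane~\cite{Sierpinski}.
A related combinatorial principle underlies the independence result for learnability in~\cite{BenDavid}.

\section{Syntax}
\label{sec:syntax}

The players are Angel and Demon.
Terms $f,g$ are polynomials with rational coefficients.

\begin{definition}[Games and formulas]
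\begin{align*}
\alpha,\beta &::= {?\phi} \mid x\asg f \mid x\rnd \mid \bar x'=\bar f\,\&\,\phi \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^* \mid \alpha^d\\
\phi,\psi &::= f\ge g \mid \neg\phi \mid \phi\land\psi \mid \dia{\alpha}\phi \mid \alpha\le\beta
\end{align*}
\end{definition}

Angel must pass the test $?\phi$.
She picks the value in $x\rnd$, the duration of a differential equation, the branch of $\alpha\cup\beta$, and when to stop $\alpha^*$.
The dual $\alpha^d$ exchanges the players.
We abbreviate $\alpha\cap\beta\equiv(\alpha^d\cup\beta^d)^d$, $\alpha^\times\equiv((\alpha^d)^*)^d$, $\nop\equiv{?\true}$ and $\exists x\,\phi\equiv\dia{x\rnd}\phi$.
We identify $(\alpha;\beta)^d$ with $\alpha^d;\beta^d$, and $(x\asg f)^d$ with $x\asg f$, and both $\alpha^{dd}$ and $\nop;\alpha$ with $\alpha$.

Our $\alpha\le\beta$ is the Angelic refinement of~\cite{RCHG}.
Its Demonic refinement of $\alpha$ and $\beta$ is $\alpha^d\le\beta^d$.
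The \emph{depth} of a formula is the maximal nesting of $\le$ in it.
The logic \dGL\ consists of the formulas and games without $\le$.

A \emph{system} is a game with no dual operator outside its formulas.
A game is \emph{linear} if it has no loops or differential equations, its terms are affine, and its tests are Boolean combinations of affine inequalities.

\begin{definition}[Simple pair]
Games $\alpha,\beta$ form a \emph{simple pair} if there are linear systems $\sigma,\tau,\rho$ with
\[
\alpha\equiv\sigma^d;\tau \qquad\text{and}\qquad \beta\equiv\rho;(b\asg0\cap b\asg1).
\]
\end{definition}
Thus in $\alpha$ Demon takes one turn and Angel replies.
In $\beta$ Angel takes one turn and Demon replies with a single bit.

\subsection{Example Game}
\label{sec:example}

Consider radio stations named by real numbers.
In the game $\mathsf{call}$, Demon names two stations that need to talk.
Angel decides which of them places the call, and when.
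The final state is read as ``$x$ calls $y$ at time $t$''.
In the game $\mathsf{clash}$, Angel names two calls from one station to different receivers, less than one time unit apart.
Demon selects one of the two calls as the outcome.
Both games end with $\mathsf{clear}\equiv u\asg0;v\asg0$.
\begin{align*}
\mathsf{call}&\equiv (x\rnd;y\rnd)^d;\ \bigl(\nop\cup(u\asg x;x\asg y;y\asg u)\bigr);\ t\rnd;\ \mathsf{clear}\\
\mathsf{clash}&\equiv (x,y,t,u,v)\rnd;\ ?(y\ne u\land|t-v|<1);\ \bigl(\nop\cap(y\asg u;t\asg v)\bigr);\ \mathsf{clear}
\end{align*}
A postcondition is a set of calls, that is, a timetable.
Angel wins $\mathsf{call}$ if the timetable connects every two stations, and she wins $\mathsf{clash}$ if it contains a conflict.
So $\mathsf{call}\le\mathsf{clash}$ says that every complete timetable has a conflict.
Both games are linear, yet Theorem~\ref{thm:ch} shows that ZFC does not decide this refinement.

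\section{Semantics}
\label{sec:semantics}

\subsection{Winning Regions}

A state assigns a real number to each variable, and $S$ is the set of states.
A formula $\phi$ denotes a set $\den\phi\subseteq S$, and is \emph{valid} if $\den\phi=S$.
A game $\alpha$ maps each postcondition $X\subseteq S$ monotonically to Angel's winning region $\alpha(X)$.

\begin{definition}[Semantics]
\begin{align*}
(?\phi)(X)&=\den\phi\cap X & (\alpha\cup\beta)(X)&=\alpha(X)\cup\beta(X)\\
(x\asg f)(X)&=\{s: s[x\mapsto f(s)]\in X\} & (\alpha;\beta)(X)&=\alpha(\beta(X))\\
(x\rnd)(X)&=\{s:\exists r\ s[x\mapsto r]\in X\} & \alpha^d(X)&=S\setminus\alpha(S\setminus X)
\end{align*}
The set $\alpha^*(X)$ is the least $Z$ with $X\cup\alpha(Z)\subseteq Z$.
The set $(\bar x'=\bar f\,\&\,\phi)(X)$ contains the states from which a solution of some duration stays in $\den\phi$ and ends in $X$.
Inequalities and Boolean connectives have their usual meaning, $\den{\dia\alpha\phi}=\alpha(\den\phi)$, and
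\[
s\in\den{\alpha\le\beta}\iff \text{for all }X\subseteq S,\ s\in\alpha(X)\text{ implies }s\in\beta(X).
\]
\end{definition}

A postcondition $X$ \emph{refutes} $\alpha\le\beta$ at $s$ if $s\in\alpha(X)\setminus\beta(X)$.
Equivalently,
\begin{equation}\label{eq:sym}
s\in\alpha(X)\quad\text{and}\quad s\in\beta^d(S\setminus X).
\end{equation}

A game neither reads nor changes variables that do not occur in it.
Its winning regions are therefore computed separately for each value of those variables; we call this \emph{slicing}.
So we may take $S=\R^n$ for any finite list $\bar x$ that contains the variables at hand.
The truth of a formula does not depend on the list chosen.

One might prefer to quantify over fewer postconditions.
The next definition covers every such choice for which the elimination rule of~\cite{RCHG} remains sound on \dGL\ postconditions.

\begin{definition}[Adequate reading]
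A \emph{reading} $\preccurlyeq$ specifies, for all \dGL\ games $\alpha,\beta$, the states in which $\alpha\preccurlyeq\beta$ holds.
It is \emph{adequate} if, in every state,
\begin{enumerate}[(a)]
\item $\alpha\le\beta$ implies $\alpha\preccurlyeq\beta$, and
\item $\alpha\preccurlyeq\beta$ and $\dia\alpha\phi$ imply $\dia\beta\phi$, for every \dGL\ formula $\phi$.
\end{enumerate}
\end{definition}
Letting $X$ range over any class that contains the \dGL-definable sets gives an adequate reading.

\subsection{Arithmetic}

Let $\Ar=(\R,+,\cdot,<,0,1,\N)$, and let $\bar P$ be a finite list of relations on $\R$.
A relation is $\Sigma^2_1(\bar P)$ if it is defined by a formula $\exists\bar X\,\theta(\bar X,\bar z)$, where $\bar X$ ranges over relations on $\R$ and $\theta$ is first-order over $(\Ar,\bar P)$.
The complements of these relations are the $\Pi^2_1(\bar P)$ relations.
We write $\dGL(\bar P)$ for \dGL\ with the additional atomic formulas $P(\bar f)$, and omit $\bar P$ when it is empty.
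Real parameters are never allowed.

Let $T$ be the set of codes of valid \dGL\ formulas.
A \emph{calculus relative to \dGL} has finite proofs that can be checked by an algorithm with oracle $T$.
Its theorems are thus recursively enumerable in $T$.

\section{Refinement Proof Calculus}
\label{sec:calculus}

Whether a refinement reduces to \dGL\ depends on the choices Angel makes after Demon has started to choose.

\begin{definition}[Types]
\emph{Passive} games are generated by
\[
\delta::={?\phi}\mid x\asg f\mid\sigma^d\mid\delta;\delta\mid\delta\cap\delta\mid\delta^\times
\qquad(\sigma\text{ a system}).
\]
\emph{Finitary} games are generated by the same grammar with $\delta\cup\delta$ added.
A game $\gamma;\delta$, where $\gamma$ is a system, has \emph{type~0} if $\delta$ is passive and \emph{type~1} if $\delta$ is finitary.
Every game has \emph{type~2}.
A refinement $\alpha\le\beta$ has type $(i,j)$ if $\alpha$ has type $i$ and $\beta^d$ has type $j$.
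It is \emph{tame} if it has type $(0,2)$, $(2,0)$ or $(1,1)$.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{ll}
\text{Rd} & \alpha\le\beta\ \leftrightarrow\ \beta^d\le\alpha^d\\[1ex]
\text{R0} & (\gamma;\delta)\le\beta\ \leftrightarrow\ \forall\bar y\,\bigl(\dia\gamma\bar x=\bar y\land\dia{\delta[\bar y]}\true\to\dia\beta\neg\dia{\delta[\bar y]}\bar y\ne\bar x\bigr)\\[1ex]
\text{R1} & (\gamma_1;\delta_1)\le(\gamma_2;\delta_2)^d\ \leftrightarrow\ \neg\exists\bar y_1\exists\bar y_2\,\bigl(\dia{\gamma_1}\bar x=\bar y_1\land\dia{\gamma_2}\bar x=\bar y_2\\[.5ex]
& \qquad\qquad{}\land\forall F\,\exists G{\subseteq}F\,(\dia{\delta_1[\bar y_1]}\bar y_1\notin G\land\dia{\delta_2[\bar y_2]}\bar y_2\notin F{\setminus}G)\bigr)\\[1ex]
\text{CE} & \text{from }\phi\leftrightarrow\psi\text{ infer }\chi(\phi)\leftrightarrow\chi(\psi)
\end{array}
\]
\caption{Axioms for tame refinements. The games $\gamma,\gamma_1,\gamma_2$ are systems, $\delta$ is passive, and $\delta_1,\delta_2$ are finitary.}
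\label{fig:axioms}
\end{figure}

In Fig.~\ref{fig:axioms}, the list $\bar x$ contains all variables of the games, and $\bar y,\bar y_1,\bar y_2$ are fresh copies of it.
The game $\delta[\bar y]$ is $\delta$ with $\bar x$ renamed to $\bar y$.
The variables $F,G$ range over finite sets of states, coded by reals.
Membership and inclusion for these codes are \dGL\ formulas (Appendix~\ref{app:proofs}).

Axiom Rd exchanges the players.
Axiom R0 says that it suffices to check the minimal postconditions that Angel can force in $\gamma;\delta$.
For $\delta\equiv\nop$ and a system $\beta$, it is the familiar encoding of system refinement.
It also covers inlining: the refinements derived in~\cite{RCHG} have the form $\sigma^d\le\alpha^d$ for a system $\sigma$, and $\sigma^d$ is passive.
Axiom R1 is a compactness principle, which builds a refuting postcondition from its finite parts.
Rule CE replaces equivalent formulas in any context.

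\section{Theory}
\label{sec:theory}

We first state what the axioms achieve and then show that they cannot be extended to all refinements.

\subsection{Soundness and Relative Completeness}

\begin{theorem}[Tame completeness]\label{thm:tame}
The calculus of Fig.~\ref{fig:axioms} is sound.
Together with propositional reasoning, it proves each formula whose refinements are all tame equivalent to a \dGL\ formula.
It is therefore complete relative to \dGL\ for these formulas.
\end{theorem}

\subsection{Incompleteness}

A simple pair has type $(2,1)$, just outside the tame classes.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
There is a simple pair $\alpha,\beta$ with a variable $z$ such that, for every adequate reading $\preccurlyeq$,
\begin{enumerate}
\item no \dGL\ formula is equivalent to $\alpha\preccurlyeq\beta$, and
\item no sound calculus relative to \dGL\ proves all the valid formulas $z=e\to\alpha\preccurlyeq\beta$ with $e\in\N$.
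\end{enumerate}
\end{theorem}

The proof makes the pair encode the halting problem relative to $T$.
If machine $e$ diverges, then no postcondition at all refutes the refinement at $z=e$.
If it halts, then a \dGL-definable postcondition does.
All adequate readings therefore agree on these instances.

Some condition like (b) is necessary.
If the permitted postconditions are the sections of a single \dGL\ formula $\upsilon(c,\bar x)$, as the open sets are, then refinement is defined by $\forall c\,(\dia\alpha\upsilon\to\dia\beta\upsilon)$.
By the theorem, any such restriction makes the elimination rule unsound for some \dGL\ postcondition.

\subsection{Expressiveness}

\begin{theorem}[Expressiveness]\label{thm:express}
\leavevmode
\begin{enumerate}
\item A relation on $\R$ is $\Pi^2_1$ iff it is defined by a refinement between \dGL\ games, iff it is defined by the refinement of a simple pair.
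\item For every $k$, some formula of depth $k+1$ is equivalent to no formula of depth at most $k$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Refinement is finer than \dGL]\label{cor:finer}
There are linear games $\alpha,\beta$ such that $\dia\alpha\phi\to\dia\beta\phi$ is valid for every \dGL\ formula $\phi$, but $\alpha\le\beta$ is false in every state.
\end{corollary}

This strength is already visible in the games of Section~\ref{sec:example}.

\begin{theorem}[Continuum hypothesis]\label{thm:ch}
The formula $\mathsf{call}\le\mathsf{clash}$ is valid if $2^{\aleph_0}>\aleph_1$, and is false in every state if $2^{\aleph_0}=\aleph_1$.
\end{theorem}

The nine types of refinement fall into three groups.

\begin{theorem}[Trichotomy]\label{thm:trichotomy}
Consider the refinements of type $(i,j)$ between \dGL\ games.
\begin{enumerate}
\item If $i=0$ or $j=0$, they are definable in \dGL. Their validity is decidable in the absence of loops and differential equations.
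\item If $i=j=1$, they are definable in \dGL. Their validity is not recursively enumerable, even for linear games.
\item Otherwise they define exactly the $\Pi^2_1$ relations, and no sound calculus is complete for them relative to \dGL, even for linear games.
\end{enumerate}
\end{theorem}

\subsection{Constructive Games}

In \CdGL\ a postcondition is a family of types $P$ over states, and $\act\alpha\,P\,s$ is the type of Angel's winning strategies~\cite{RCHG}.
Angel's choices are interpreted by sums and Demon's by products, and their loops by inductive and coinductive types.
Refinement is $\Pi P.\,\act\alpha\,P\,s\to\act\beta\,P\,s$, with $P$ ranging over the $i$-th universe.
Such a refinement has \emph{rank} $i+1$, and its games must have rank at most $i$.

Refinement quantifies over functions in this setting too, with no appeal to classical logic.
As usual, we assume that equality of reals is substitutive and that states obey the laws of reading and writing variables.
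For a formula $\psi$, let
\begin{align*}
\alpha_H&\equiv(b\asg0\cap b\asg1);(x\rnd)^d;y\rnd;\mathsf{clear}\\
\beta_\psi&\equiv(x,y,u,v)\rnd;{?\psi};\bigl(b\asg0\cap(b\asg1;x\asg u;y\asg v)\bigr);\mathsf{clear}.
\end{align*}

\begin{proposition}[Function quantifiers]\label{prop:henkin}
In the type theory of \CdGL, the refinement $\alpha_H\le\beta_\psi$ is logically equivalent to
$\Pi F,G:\R\to\R.\ \Sigma x,u:\R.\ \psi(x,F\,x,u,G\,u)$.
\end{proposition}

For the next theorem we assume that the type theory has its usual interpretation in sets~\cite{Werner}, with infinitely many inaccessible cardinals supplying the universes and with $\R$ denoting the reals.
Terms may be any computable functions of finitely many variables.

\begin{theorem}[Limits of \CdGL\ refinement]\label{thm:cdgl}
The following hold for the type theory of \CdGL, and remain true if excluded middle and choice are added.
\begin{enumerate}
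\item The refinement of Theorem~\ref{thm:incomplete} is not provably equivalent to any refinement-free formula.
\item For every $k$, some formula of rank $k+1$ is not provably equivalent to any formula of rank at most $k$.
\item The refinement $\mathsf{call}\le\mathsf{clash}$ is neither provable nor refutable.
\end{enumerate}
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

Refinement is a definable notion for hybrid systems and a strictly stronger one for hybrid games.
Two linear games of two turns each already defeat every calculus that is allowed to consult \dGL, and they do so under every adequate reading of the connective.
Incompleteness is therefore unavoidable in a general calculus for classical game refinement.

Complete reasoning is still possible when one side of the refinement is a committed strategy, or when the relevant replies on both sides are finite choices.
This supports the use of refinement for inlining.
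It also suggests a discipline for tools: fix Angel's strategy first, and compare games afterwards.
It would be useful to find further conditions, for instance topological ones, under which real-valued replies can be handled completely.

\appendix
\section{Theory Proofs}
\label{app:proofs}

\paragraph*{Notations and Preliminaries}
We work in ZFC and use two standard facts about $\Ar$.
Every recursively enumerable relation on $\N$ is first-order definable in it.
There is also a bijection between $\R$ and $\R^\N$ such that the $i$-th entry of the sequence coded by $c$ is a first-order definable function of $c$ and $i$.
We write $\code{\bar t}$ for the code of the tuple $\bar t$ padded with zeros.

It follows that first-order formulas over $\Ar$ can quantify over sequences of states and over finite sets of states.
They can also quantify over continuous functions on an interval, since these are determined by countably many values.

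The formula $\dia{(x\asg x-1)^*}x=0$ defines $\N$.
Hence the \dGL-definable relations are closed under first-order definitions over $\Ar$, and likewise for $\dGL(\bar P)$.

\subsection{Tame Refinements}

By induction, each system $\gamma$ has a reachability relation such that $s\in\gamma(X)$ iff some state reachable from $s$ lies in $X$.

\begin{lemma}[Intersections]\label{lem:intersect}
Passive games preserve intersections of nonempty families of postconditions.
Finitary games preserve intersections of nonempty downward directed families.
\end{lemma}
\begin{proof}
We use induction on the game.
Tests and assignments are immediate, and $\sigma^d$ preserves all intersections because $\sigma$ preserves unions.
Both properties are closed under $\cap$.
They are closed under composition because monotone maps send directed families to directed families.

For $\cup$, let $(X_i)$ be directed.
If $s\notin\delta_1(X_i)$ and $s\notin\delta_2(X_j)$, then $s\notin\delta_1(X_k)\cup\delta_2(X_k)$ for any $X_k\subseteq X_i\cap X_j$.
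So $\bigcap_i(\delta_1(X_i)\cup\delta_2(X_i))=\bigcap_i\delta_1(X_i)\cup\bigcap_i\delta_2(X_i)$.

The set $\delta^\times(X)$ is the greatest fixed point of $Z\mapsto X\cap\delta(Z)$.
Put $D_0(X)=S$ and $D_{n+1}(X)=X\cap\delta(D_n(X))$.
This chain decreases and $\delta$ preserves its intersection, so $\delta^\times(X)=\bigcap_nD_n(X)$.
Each $D_n$ has the required property, hence so does their intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Axiom Rd is sound by~\eqref{eq:sym}, and CE is sound because the semantics is compositional.

\textbf{Case} R0.
For a state $t$, put $O_t=\{r:t\notin\delta(S\setminus\{r\})\}$.
Since $X=S\cap\bigcap_{r\notin X}(S\setminus\{r\})$, Lemma~\ref{lem:intersect} shows that $t\in\delta(X)$ iff $t\in\delta(S)$ and $O_t\subseteq X$.
By monotonicity of $\beta$, the refinement thus holds at $s$ iff $s\in\beta(O_t)$ for every $t\in\delta(S)$ that $\gamma$ reaches from $s$.
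This is the right side of R0, with $t$ stored in $\bar y$.

\textbf{Case} R1.
By~\eqref{eq:sym}, the refinement fails at $s$ iff there are states $t_1,t_2$, reached from $s$ by $\gamma_1,\gamma_2$ respectively, and a set $X$ with
\begin{equation}\label{eq:split}
t_1\in\delta_1(X)\quad\text{and}\quad t_2\in\delta_2(S\setminus X).
\end{equation}
Fix $t_1,t_2$. For finite $F\subseteq S$, let
\[
K_F=\{X\subseteq S: t_1\in\delta_1(S\setminus(F\setminus X))\text{ and }t_2\in\delta_2(S\setminus(F\cap X))\}.
\]
Membership in $K_F$ depends only on $X\cap F$, so $K_F$ is closed in the compact space $2^S$.
The sets $K_F$ shrink as $F$ grows.
By Lemma~\ref{lem:intersect}, $X$ satisfies~\eqref{eq:split} iff it lies in every $K_F$.
By compactness, such an $X$ exists iff every $K_F$ is nonempty.
With $G=F\setminus X$, this is the last conjunct of R1.

For completeness, replace an innermost refinement by a \dGL\ formula, using R0, R1, or Rd followed by R0, and apply CE.
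This does not change the types of the remaining refinements.
Repeating the step yields a provably equivalent \dGL\ formula, which is in $T$ if the original formula is valid.
\end{proof}

\subsection{From Arithmetic to Games}

Fix $\bar P$.
A \emph{clause system} $K(\bar z)$ in unknown relations $X_1,\dots,X_m\subseteq\R^n$ is a finite conjunction of conditions
\[
\forall\bar w\,\exists v\,(\lambda_1\lor\dots\lor\lambda_r).
\]
Each literal $\lambda$ is $X_l(\bar t)$, or $\neg X_l(\bar t)$, or a \emph{side condition}.
A side condition is a possibly negated inequality $t_1\ge t_2$ or a possibly negated atom $P(\bar t)$.
All terms are affine in $\bar z,\bar w,v$.

\begin{lemma}[Clause form]\label{lem:clause}
From a $\Sigma^2_1(\bar P)$ formula $\exists\bar X\,\theta(\bar X,\bar z)$ one can compute a clause system $K(\bar z)$ that is solvable for exactly the $\bar z$ that satisfy the formula.
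If $\theta(\bar X,\bar z)$ holds, then a solution is first-order definable over $(\Ar,\bar P)$ from $\bar X$ and $\bar z$.
\end{lemma}
\begin{proof}
We first eliminate multiplication and $\N$.
Introduce a ternary unknown, and require it to be the graph of a function $M$ with $M(x,1)=x$ and $M(x,y_1+y_2)=M(x,y_1)+M(x,y_2)$.
For $y\ge0$, also require $M(x,y)\ge0$ if $x\ge0$, and $M(x,y)\le0$ if $x\le0$.
Then $M(x,\cdot)$ is additive and monotone, hence linear, so $M(x,y)=xy$.
Introduce a unary unknown $N$, and require $N(0)$, and $\neg N(x)$ for all nonzero $x<1$, and $N(x)\leftrightarrow N(x+1)$ for all $x\ge0$.
Then $N=\N$.
Conjoin these requirements to $\theta$ and use the new unknowns to rewrite its atoms.

We may now assume that $\theta$ has affine terms and is in negation normal form, with all inequalities written using $\ge$.
Let its bound variables be among $\bar w=w_1,\dots,w_n$, distinct from $\bar z$, where $n$ is at least the arity of each unknown.
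Pad the arguments of all unknowns with zeros to length $n$.
For each subformula $\eta$ introduce an $n$-ary unknown $Y_\eta$.
The system $K$ consists of $Y_\theta(\bar w)$ and the following clauses, each under the prefix $\forall w_0\forall\bar w\,\exists v$:
\[
\begin{array}{ll}
\neg Y_\eta(\bar w)\lor\eta & \text{if $\eta$ is a literal,}\\
\neg Y_\eta(\bar w)\lor Y_{\eta_1}(\bar w)\lor Y_{\eta_2}(\bar w) & \text{if }\eta\equiv\eta_1\lor\eta_2,\\
\neg Y_\eta(\bar w)\lor Y_{\eta_i}(\bar w)\quad(i=1,2) & \text{if }\eta\equiv\eta_1\land\eta_2,\\
\neg Y_\eta(\bar w)\lor Y_{\eta_1}(\bar w[w_i\mapsto v]) & \text{if }\eta\equiv\exists w_i\,\eta_1,\\
\neg Y_\eta(\bar w[w_i\mapsto w_0])\lor Y_{\eta_1}(\bar w) & \text{if }\eta\equiv\forall w_i\,\eta_1.
\end{array}
\]
In any solution, $Y_\eta(\bar w)$ implies $\eta$, by induction on $\eta$. Hence $\theta$ holds.
Conversely, if $\theta$ holds, then taking each $Y_\eta$ to be the truth set of $\eta$ gives a solution, and this solution is definable as claimed.
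\end{proof}

\begin{lemma}[Games from clauses]\label{lem:games}
For each clause system $K(\bar z)$ there is a simple pair $\alpha_K,\beta_K$, with atoms from $\bar P$ allowed in tests, such that $\alpha_K\le\beta_K$ fails at a state $s$ iff $K(s(\bar z))$ is solvable.
A refuting postcondition is first-order definable from any solution.
\end{lemma}
\begin{proof}
Let $K$ have clauses $C_1,\dots,C_q$ and unknowns $X_1,\dots,X_m$ of arity $n$.
Take fresh variables $k,j,b$ and $\bar y=y_1,\dots,y_n$.
Put
\[
\mathsf{reset}\equiv k\asg0;\bar w\asg\bar0;v\asg0,\qquad
\mathsf{out}(l,a,\bar t)\equiv j\asg l;b\asg a;\bar y\asg\bar t;\mathsf{reset}.
\]
For a literal $\lambda$, define the system
\[
g_\lambda\equiv
\begin{cases}
\mathsf{out}(l,1,\bar t)&\text{if }\lambda\equiv X_l(\bar t),\\
\mathsf{out}(l,0,\bar t)&\text{if }\lambda\equiv\neg X_l(\bar t),\\
{?\lambda};\mathsf{out}(0,0,\bar0)&\text{if $\lambda$ is a side condition.}
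\end{cases}
\]
The games are
\begin{align*}
\alpha_K&\equiv\bigl((k\asg1\cup\dots\cup k\asg q);\bar w\rnd\bigr)^d;\ v\rnd;\ \textstyle\bigcup_{i\le q}\bigcup_{\lambda\in C_i}(?k=i;g_\lambda),\\
\beta_K&\equiv(j\asg1\cup\dots\cup j\asg m);\ \bar y\rnd;\ \mathsf{reset};\ (b\asg0\cap b\asg1).
\end{align*}
Both leave $\bar z$ unchanged and end with $k,\bar w,v$ equal to zero.
Given $s$ and a postcondition $X$, let $X_l^a$ be the set of $\bar y$ such that the final state with $j=l$, $b=a$ and this $\bar y$ lies in $X$.
Then $s\notin\beta_K(X)$ iff $X_l^0\cap X_l^1=\emptyset$ for $l=1,\dots,m$.

Suppose $X$ refutes the refinement at $s$, and put $X_l=X_l^1$.
Since $s\in\alpha_K(X)$, for every clause and every $\bar w$ Angel has a value $v$ and a literal $\lambda$ for which $g_\lambda$ ends in $X$.
A side condition chosen in this way has passed its test.
A positive literal holds by definition of $X_l$, and a negative literal holds by disjointness.
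So $X_1,\dots,X_m$ solve $K$.

Conversely, given a solution, let $X$ be defined by
\[
j=0\lor\textstyle\bigvee_{l=1}^m\bigl(j=l\land(b=1\leftrightarrow X_l(\bar y))\bigr).
\]
Angel wins $\alpha_K$ by choosing a true literal.
She loses $\beta_K$ because $X_l^0$ is the complement of $X_l^1$.
\end{proof}

\begin{lemma}[Universal formula]\label{lem:univ}
There is a first-order formula $\Univ(X,e,c)$ over $(\Ar,\bar P)$, with $X$ unary, that has the following property.
If $e$ codes a clause system $K(\bar z)$, then $\exists X\,\Univ(X,e,\code{\bar z})$ holds iff $K(\bar z)$ is solvable.
A witness $X$ is first-order definable over $\Ar$ from any solution.
\end{lemma}
\begin{proof}
The formula says that $e\in\N$ codes a clause system, and that for each of its clauses and each coded tuple $\bar w$ there are a value $v$ and a true literal.
Here $\bar z$ is read from $c$, and $X_l(\bar t)$ is read as $X(\code{l,\bar t})$.
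The value of a coded affine term is first-order definable, by quantifying over its sequence of partial sums.
A solution gives the witness $X=\{\code{l,\bar t}:X_l(\bar t)\}$, and a witness gives a solution by the same reading.
\end{proof}

\subsection{From Games to Arithmetic}

In this subsection, \emph{definable} means definable in $\dGL(\bar P)$.
We need certificates for winning regions that are themselves definable.
The only difficulty is the loop.

Fix a game $\alpha$ of $\dGL(\bar P)$ and a set $X$, and put $\Phi(Z)=X\cup\alpha(Z)$ and $Y=\alpha^*(X)$.
Define the stages $Y_\xi=\bigcup_{\zeta<\xi}\Phi(Y_\zeta)$ for ordinals $\xi$, and let $Y_\infty=Y$.
Let $|s|$ be the least $\xi$ with $s\in\Phi(Y_\xi)$, or $\infty$ if there is none.
Then $Y_\xi=\{s:|s|<\xi\}$.
For an ordinal $\xi$, we have $s\in\Phi(Y_\xi)$ iff $|s|\le\xi$.

\begin{lemma}[Stage comparison]\label{lem:stage}
If $X$ is definable, then so is the relation $r\prec s\iff|r|<|s|$.
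\end{lemma}
\begin{proof}
For $W\subseteq S\times S$ write $W_t=\{r:(r,t)\in W\}$, and define the monotone operator
\[
\Psi(W)=\bigl\{(r,s): r\in Y\text{ and }s\notin\Phi(\{t:r\notin\Phi(W_t)\})\bigr\}.
\]
We claim that $\prec$ is its least fixed point.

For $W={\prec}$ we have $W_t=Y_{|t|}$.
So for $r\in Y$, the set $\{t:r\notin\Phi(W_t)\}$ is $Y_{|r|}$.
Also $s\notin\Phi(Y_{|r|})$ iff $|r|<|s|$.
As $r\prec s$ implies $r\in Y$, it follows that $\Psi({\prec})={\prec}$.

Now let $W$ be any fixed point.
We show by induction on $|r|$ that $r\prec s$ implies $(r,s)\in W$.
If $|t|\ge|r|$, the induction hypothesis gives $Y_{|r|}\subseteq W_t$, so $r\in\Phi(W_t)$.
Hence $\{t:r\notin\Phi(W_t)\}\subseteq Y_{|r|}$.
Since $s\notin\Phi(Y_{|r|})$, we get $(r,s)\in\Psi(W)=W$.
This proves the claim.

Let $\chi$ define $X$ and put $g\equiv(?\neg\chi)^d;\alpha$, so that $g(Z)=\Phi(Z)$.
Store $r$ in $\bar x$ and $s$ in a fresh copy $\bar y$.
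By slicing, $\Psi$ is the semantics of the game $h\equiv{?\dia{\alpha^*}\chi};\,g[\bar y]^d;\,g$.
So $\dia{h^*}\false$ defines $\prec$.
\end{proof}

\begin{lemma}[Certificates]\label{lem:cert}
For each formula $\phi$ and game $\alpha$ of $\dGL(\bar P)$, and each list $\bar x$ containing its variables, one can compute first-order formulas $C_\phi(Y,\bar W)$ and $C_\alpha(X,Y,\bar W)$ over $(\Ar,\bar P)$ such that:
\begin{enumerate}
\item $\exists\bar W\,C_\phi(Y,\bar W)$ holds iff $Y=\den\phi$, and then $\bar W$ can be chosen definable;
\item $\exists\bar W\,C_\alpha(X,Y,\bar W)$ holds iff $Y=\alpha(X)$, and then $\bar W$ can be chosen definable if $X$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on formulas and games, for all lists $\bar x$ at once.

For atomic formulas and assignments, the semantic clause is first-order.
For $\neg$, $\land$, modalities, tests, $\cup$, composition and duals, add the intermediate sets of the semantic clause to $\bar W$ and conjoin their certificates.
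For example,
\[
C_{\alpha;\beta}\equiv C_\beta(X,Z,\bar W_1)\land C_\alpha(Z,Y,\bar W_2).
\]
These intermediate sets are definable whenever the input is.
The same works for a differential equation, since the existence of a continuous solution that stays in a given set and ends in $X$ is first-order over $\Ar$.

For $\alpha^*$, the witnesses are a set $V\subseteq S$, relations ${\prec},Z,U\subseteq S\times S$, and witnesses for two certificates of $\alpha$.
The formula $C_{\alpha^*}$ states the following.
\begin{enumerate}[(i)]
\item $V=\alpha(Y)$, certified by $C_\alpha$, and $X\cup V\subseteq Y$.
\item The relation $\prec$ has no infinite descending sequence.
\item $Z=\{(r,s):r\in Y\text{ and }r\prec s\}$.
\item $U=\alpha(Z)$, certified by $C_\alpha$ for the list $\bar x,\bar y$. Here $r$ is stored in $\bar x$ and $s$ in a fresh copy $\bar y$.
\item Every $s\in Y$ satisfies $s\in X$ or $(s,s)\in U$.
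\end{enumerate}
Condition (ii) is first-order because sequences of states are coded by reals.
By slicing, (v) says that every $s\in Y$ lies in $X\cup\alpha(\{r\in Y:r\prec s\})$.

Suppose (i)--(v) hold.
Then $\alpha^*(X)\subseteq Y$ by (i), and $Y\subseteq\alpha^*(X)$ by well-founded induction along $\prec$.

Conversely, for $Y=\alpha^*(X)$ take $\prec$ to be the stage comparison relation.
It is well-founded, and (v) holds because $s\in\Phi(Y_{|s|})$ for $s\in Y$.
If $X$ is definable, then $\prec$ is definable by Lemma~\ref{lem:stage}.
So $Y,V,Z,U$ are definable, and the induction hypothesis supplies definable witnesses for (i) and (iv).
\end{proof}

\subsection{Incompleteness and Expressiveness}

Let $\phi$ be the \dGL\ formula with code $n$.
Apply Lemma~\ref{lem:clause} to the sentence
\[
\exists Y\exists\bar W\,\bigl(C_\phi(Y,\bar W)\land\forall\bar x\,Y(\bar x)\bigr),
\]
and let $\kappa(n)$ be the code of the resulting clause system.
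This system has no parameters, and $\kappa$ is computable.
Write $\Univ(X,e)$ for $\Univ(X,e,c)$ with $c$ the code of the empty tuple.
Lemmas~\ref{lem:clause}, \ref{lem:univ} and~\ref{lem:cert} give
\begin{equation}\label{eq:truth}
n\in T\iff\exists X\,\Univ(X,\kappa(n)),
\end{equation}
and when $n\in T$ there is a \dGL-definable witness $X$.

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
Let $J$ be the set of $e$ such that the $e$-th oracle machine halts on input $e$ with oracle $T$.
By the usual diagonal argument, $\N\setminus J$ is not recursively enumerable in $T$.

A halting computation uses finitely many oracle answers.
The answer ``$\phi$ is valid'' is correct iff $\forall\bar x\,\phi$ is valid.
The answer ``$\phi$ is not valid'' is correct iff $\neg\forall\bar x\,\phi$ is valid.
So all the answers are correct iff one \dGL\ formula, their conjunction, is valid.
Let $H(e,n)$ say that machine $e$ has a halting computation on input $e$ whose answers give the conjunction with code $n$.
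Then $H$ is recursively enumerable, and $e\in J$ iff $H(e,n)$ holds for some $n\in T$.

Consider the following first-order formula over $\Ar$:
\[
\theta(X,z)\equiv z\in\N\land\exists n{\in}\N\,\bigl(H(z,n)\land\Univ(X,\kappa(n))\bigr).
\]
By~\eqref{eq:truth}, $\exists X\,\theta(X,e)$ holds iff $e\in J$, and in that case there is a \dGL-definable witness.
Let $\alpha,\beta$ be the simple pair that Lemmas~\ref{lem:clause} and~\ref{lem:games} produce from $\exists X\,\theta$.
Let $s$ be a state with $s(z)=e\in\N$.
\begin{itemize}
\item If $e\notin J$, then $\alpha\le\beta$ holds at $s$. By condition (a) of adequacy, so does $\alpha\preccurlyeq\beta$.
\item If $e\in J$, then both lemmas preserve definability of the witness, so a \dGL-definable postcondition refutes the refinement at $s$. By condition (b), $\alpha\preccurlyeq\beta$ fails at $s$.
\end{itemize}
Thus $z=e\to\alpha\preccurlyeq\beta$ is valid iff $e\notin J$.

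A sound calculus relative to \dGL\ that proved all valid formulas of this form would enumerate $\N\setminus J$ from $T$, which is impossible.
A \dGL\ formula $\rho$ equivalent to $\alpha\preccurlyeq\beta$ would even decide $J$ from $T$, through the queries $z=e\to\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:express}]
We prove part 1 relative to any $\bar P$.
By Lemmas~\ref{lem:clause} and~\ref{lem:games}, each $\Pi^2_1(\bar P)$ relation is defined by the refinement of a simple pair.
Conversely, by Lemma~\ref{lem:cert}, a refinement between $\dGL(\bar P)$ games fails at $\bar x$ iff
\[
\exists X,Y_1,Y_2,\bar W_1,\bar W_2\,\bigl(C_\alpha(X,Y_1,\bar W_1)\land C_\beta(X,Y_2,\bar W_2)\land Y_1(\bar x)\land\neg Y_2(\bar x)\bigr).
\]
So the refinement is $\Pi^2_1(\bar P)$.
Lemma~\ref{lem:cert} also shows that every $\dGL(\bar P)$-definable relation is $\Sigma^2_1(\bar P)$.

For part 2, define relations $U_1,U_2,\dots$ recursively.
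Let $\bar P_k=(U_1,\dots,U_k)$, and let $U_{k+1}(e,c)$ be $\exists X\,\Univ(X,e,c)$, with $\Univ$ formed over $\bar P_k$.
We claim that the formulas of depth at most $k$ define the same relations as $\dGL(\bar P_k)$.
This is trivial for $k=0$. Assume it for $k$.

By part 1, $U_{k+1}$ is defined by a negated refinement between $\dGL(\bar P_k)$ games, and hence at depth $k+1$.
So everything definable in $\dGL(\bar P_{k+1})$ is definable at depth $k+1$.
Conversely, take an outermost refinement in a formula of depth at most $k+1$.
The formulas in its games have depth at most $k$ and can be replaced by $\dGL(\bar P_k)$ formulas.
The refinement is then $\Pi^2_1(\bar P_k)$.
By Lemmas~\ref{lem:clause} and~\ref{lem:univ}, it is equivalent to $\neg U_{k+1}(e,\code{\bar x})$ for some $e$.
This proves the claim.

Now let
\[
D_k(z)\iff z\in\N\land\neg U_{k+1}(z,\code z).
\]
This relation is $\Pi^2_1(\bar P_k)$, so it is definable at depth $k+1$.
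If it were $\Sigma^2_1(\bar P_k)$, it would express solvability of a clause system with some code $e$.
Then $D_k(e)\iff U_{k+1}(e,\code e)\iff\neg D_k(e)$, a contradiction.
So $D_k$ is not $\Sigma^2_1(\bar P_k)$, and hence is not definable at depth $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finer}]
Let $\alpha,\beta$ be a simple pair whose refinement defines $D_0(z)$.
Let $\tau(e,n)$ be the code of $\dia{z\asg e;\alpha}\phi_n\to\dia{z\asg e;\beta}\phi_n$, where $\phi_n$ is the $n$-th \dGL\ formula.
Put $E=\{e\in\N:\tau(e,n)\in T\text{ for all }n\}$.
Then $D_0\subseteq E$.
By~\eqref{eq:truth} and choice, $e\in E$ iff there is a binary relation $X$ with $\Univ(X(n,\cdot),\kappa(\tau(e,n)))$ for all $n$.
So $E$ is $\Sigma^2_1$, while $D_0$ is not.
Choose $e\in E\setminus D_0$.
The games $z\asg e;\alpha$ and $z\asg e;\beta$ are as required.
\end{proof}

\subsection{The Example and the Trichotomy}

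\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Both games overwrite all five variables and end with $u=v=0$.
So in any state, a refuting postcondition amounts to a set $X\subseteq\R^3$ with two properties:
\begin{enumerate}[(i)]
\item for all $x,y$ there is $t$ with $(x,y,t)\in X$ or $(y,x,t)\in X$;
\item if $(x,y,t)\in X$ and $(x,u,v)\in X$ with $y\ne u$, then $|t-v|\ge1$.
\end{enumerate}

Suppose $2^{\aleph_0}=\aleph_1$, and let $\sqsubseteq$ order $\R$ in type $\omega_1$.
For each $x$ choose an injection $n_x$ from the countable set $\{y:y\sqsubseteq x\}$ into $\N$.
Then $X=\{(x,y,n_x(y)):y\sqsubseteq x\}$ satisfies (i) and (ii).

Suppose instead that $2^{\aleph_0}>\aleph_1$ and that $X$ satisfies (i) and (ii).
Let $A_x=\{y:\exists t\ (x,y,t)\in X\}$.
By (ii), each interval $[n,n+1)$ contains call times of $x$ for at most one $y$, so $A_x$ is countable.
Take $B\subseteq\R$ of size $\aleph_1$.
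The union of the sets $A_x$ for $x\in B$ has size at most $\aleph_1$, so some real $y$ lies outside it.
By (i), $B\subseteq A_y$. This contradicts the countability of $A_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
Definability in parts 1 and 2 is Theorem~\ref{thm:tame}.
Without loops and differential equations, the right side of R0 unfolds to a first-order formula over the ordered field of reals, whose theory is decidable~\cite{Tarski}.

For part 3, simple pairs have type $(2,1)$, and Rd turns them into equivalent refinements of type $(1,2)$.
Both types are included in $(2,2)$.
So Theorems~\ref{thm:incomplete} and~\ref{thm:express} apply.

It remains to prove the lower bound in part 2.
Take a deterministic two-counter machine with initial configuration $\bar c_0\in\N^3$.
There is a Boolean combination $\mathrm{step}(\bar c,\bar d)$ of affine inequalities that, for each configuration $\bar c$, holds exactly when $\bar d$ is its successor.
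Define
\begin{align*}
\delta_1&\equiv b\asg1;\ \bar c\asg\bar c_0\\
\delta_2&\equiv\bigl((\bar c,t,\bar d)\rnd;{?\mathrm{step}(\bar c,\bar d)}\bigr)^d;\ \bigl(b\asg0\cup(b\asg1;\bar c\asg\bar d;t\asg t-1)\bigr)\\
\alpha&\equiv t\rnd;\ (\delta_1\cap\delta_2);\ \bar d\asg\bar0\\
\beta&\equiv(\bar c,t)\rnd;\ \bar d\asg\bar0;\ \bigl((?t<0;b\asg1)\cup(b\asg0\cap b\asg1)\bigr).
\end{align*}
These games are linear, and $\alpha\le\beta$ has type $(1,1)$.
For a postcondition $X$, let $X^a$ be the set of pairs $(\bar c,t)$ whose state with $b=a$ and $\bar d=\bar0$ lies in $X$.
Then $X$ refutes the refinement iff all of the following hold:
\begin{enumerate}[(i)]
\item $(\bar c_0,t_0)\in X^1$ for some $t_0$;
\item for all $t$, $\mathrm{step}(\bar c,\bar d)$ implies $(\bar c,t)\in X^0$ or $(\bar d,t-1)\in X^1$;
\item $X^0\cap X^1=\emptyset$, and $t\ge0$ throughout $X^1$.
\end{enumerate}
These conditions give $(\bar c_n,t_0-n)\in X^1$ for the $n$-th configuration $\bar c_n$ of the run.
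So $n\le t_0$, and the machine halts.
Conversely, if it halts after $N$ steps, take $X^1=\{(\bar c_n,N-n):n\le N\}$ and let $X^0$ be its complement.
Thus $\alpha\le\beta$ is valid iff the machine diverges, and divergence is not recursively enumerable~\cite{Minsky}.
\end{proof}

\subsection{Constructive Games}

\begin{proof}[Proof of Proposition~\ref{prop:henkin}]
Fix the initial state $s$.
Write $P[a,p,q]$ for $P$ at the state obtained from $s$ by setting $(b,x,y,u,v)$ to $(a,p,q,0,0)$.
Unfolding the semantics gives
\begin{align*}
\act{\alpha_H}\,P\,s&=(\Pi x.\,\Sigma y.\,P[0,x,y])\times(\Pi u.\,\Sigma v.\,P[1,u,v]),\\
\act{\beta_\psi}\,P\,s&=\Sigma x,y,u,v.\ \psi(x,y,u,v)\times P[0,x,y]\times P[1,u,v].
\end{align*}

Assume the refinement, and let $F,G$ be given.
Let $P$ be the family $(b=0\to y=F\,x)\times(b=1\to y=G\,x)$.
The functions $F$ and $G$ yield an inhabitant of the first type.
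The refinement turns it into $x,y,u,v$ with $\psi(x,y,u,v)$, $y=F\,x$ and $v=G\,u$.
Substitution gives the desired conclusion.

Conversely, take any $P$ and an inhabitant of the first type.
Projection gives functions $F,G$ with proofs of $P[0,x,F\,x]$ and $P[1,u,G\,u]$ for all $x$ and $u$.
The assumed formula supplies $x,u$ with $\psi(x,F\,x,u,G\,u)$.
Together these inhabit the second type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdgl}]
Interpret the type theory in sets.
This interpretation validates excluded middle and choice.
For a family $P$ over states, let $\supp P$ be the set of states at which $P$ is nonempty.

We claim that the support of the interpretation of $\phi$ is $\den\phi$, where the box modality $[\alpha]\phi$ is read as $\dia{\alpha^d}\phi$.
We prove this by simultaneous induction with two further statements.
The support of $\act\alpha\,P$ is $\alpha(\supp P)$.
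The support of the corresponding family for the box modality is $\alpha^d(\supp P)$.

A sum is nonempty iff some summand is.
By choice, a product is nonempty iff every factor is.
This settles all cases except loops and refinement.

Angel's loop denotes the initial algebra $I$ of the functor $Q\mapsto P+\act\alpha\,Q$.
Since $I$ is a fixed point of this functor, $\supp I$ is a fixed point of $Z\mapsto\supp P\cup\alpha(Z)$.
So it contains $\alpha^*(\supp P)$.
The family that is a singleton on $\alpha^*(\supp P)$ and empty elsewhere is itself an algebra.
It therefore receives a map from $I$, which gives the reverse inclusion.
Demon's loop is dual.
The support of the final coalgebra is a fixed point, and the singleton family on the greatest fixed point is a coalgebra by choice, so it maps into the final coalgebra.

For refinement, every set of states is the support of a family in the lowest universe.
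A function between two sets exists iff the first is empty or the second is nonempty.
So the refinement type is nonempty at $s$ iff $s\in\den{\alpha\le\beta}$, whatever its rank.
This proves the claim.

The additional syntax of \CdGL\ does not affect definability.
Computable terms and their differentials have graphs that are first-order definable over $\Ar$.
So assignments and differential equations that use them can be replaced by nondeterministic assignments followed by tests.
Differential symbols are additional variables.
These replacements preserve depth.

A provable equivalence holds in the model, so part 1 follows from Theorem~\ref{thm:incomplete}.
A formula of rank at most $k$ has depth at most $k$, and a formula of depth $k+1$ can be given rank $k+1$.
So part 2 follows from Theorem~\ref{thm:express}.

For part 3, each of $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}>\aleph_1$ can be forced by a partial order smaller than the first inaccessible cardinal.
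Such forcing preserves inaccessibility~\cite{Jech}.
A proof or refutation in the type theory would be sound in both extensions, contradicting Theorem~\ref{thm:ch}.
\end{proof}

\end{document}
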